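\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nul}{\operatorname{nul}}

\title[Linear equations on locally tree-like hypergraphs]
{The Satisfiability Threshold for Linear Equations on Arbitrary Locally Tree-Like Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sparse systems of linear equations whose hypergraph is given in advance and whose nonzero coefficients are random. For random hypergraphs, the work of Dubois and Mandler, Pittel and Sorkin, and their successors shows that the only obstacle to satisfiability is a set of equations involving too few variables.

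We show that the hypergraph need not be random. For every hypergraph with few short cycles, over every finite field with at least three elements, the rank is asymptotic to the size of a maximum matching between equations and variables. Random signs suffice in odd characteristic, and the error bound depends neither on the field nor on the degrees. Hence the $k$-XORSAT threshold applies to every sequence of hypergraphs with the local statistics of a random one: to approximate satisfiability always, and to exact satisfiability if there are no small stopping sets. Over $\F_2$ we determine the asymptotic rank of random cyclic lifts of odd order. We also prove a companion theorem, over every finite field, for inhomogeneous random hypergraphs whose coefficients are chosen by an adversary.
\end{abstract}

\maketitle

\section{Introduction}

Let $Ax=b$ be a system of $m$ linear equations in $n$ variables over a field $\F$. Its \emph{pattern} is the bipartite graph $H$ that joins row $i$ to column $j$ when $A_{ij}\ne0$, that is, the incidence graph of its constraint hypergraph. Write $\nu=\nu(H)$ for the size of a maximum matching in $H$. A nonzero minor has a nonzero term in its expansion, so
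\begin{equation}\label{trivial}
\rank A\le \nu .
\end{equation}
By Hall's theorem, $\nu<m$ precisely when some set of equations involves fewer variables than it has members.

In random $k$-XORSAT, where $\F=\F_2$ and each equation has $k\ge3$ random variables and a random right hand side, this is the only obstacle. Dubois and Mandler \cite{DM} for $k=3$, and Pittel and Sorkin \cite{PS} for all $k$, proved that satisfiability is lost when the 2-core acquires more equations than variables; see also Dietzfelbinger et al.\ \cite{DGMMPR}. This happens when $m/n$ reaches
\[
c_k^*=\frac{\lambda}{k(1-e^{-\lambda})^{k-1}},
\qquad\text{where $\lambda>0$ solves}\qquad
\frac{\lambda(e^\lambda-1)}{e^\lambda-1-\lambda}=k .
\]
Ayre, Coja-Oghlan, Gao and M\"uller \cite{ACGM} obtained the same threshold over every finite field. Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{CEGHR} proved that \eqref{trivial} is asymptotically tight for random patterns with prescribed degrees, as Lelarge \cite{Lelarge} had conjectured.

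The answers in these theorems are computed on the tree that describes the pattern locally. The proofs, whether by moments or by the cavity method, depend on the pattern being globally random. They do not apply to a fixed graph of large girth, even a regular one. For a general fixed pattern with independent uniform nonzero coefficients in $\F_q$, the classical connection between generic rank and matchings \cite{Edmonds,Lovasz} leads to $\ex\rank A\ge(1-\frac1{q-1})\nu$. Over $\F_3$ this loses half of the rank.

Our main result is that \eqref{trivial} is asymptotically tight for \emph{every} pattern with few short cycles. Let $\Gamma$ be a finite subgroup of $\F^\times$ with $|\Gamma|\ge2$. A \emph{$\Gamma$-twist} of a matrix $A_0$ is obtained by multiplying its entries by independent uniform elements of $\Gamma$. The two main cases are $\Gamma=\{\pm1\}$ in characteristic other than 2, and $\Gamma=\F_q^\times$ for $q\ge3$. Let $\kappa_\ell$ be the number of rows that lie on a cycle of $H$ of length at most $2\ell$.

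\begin{theorem}\label{main}
Let $A_0$ be any nonzero matrix over any field, and let $A$ be a $\Gamma$-twist of $A_0$. For every integer $\ell\ge1$,
\[
0\le \nu-\ex\rank A\le \frac{3\nu}{\sqrt\ell}+\kappa_\ell .
\]
For every $x>0$, the probability that $\nu-\rank A$ exceeds the right hand side by more than $x$ is at most $\exp(-2x^2/\nu)$.
\end{theorem}

There is no hypothesis on degrees or expansion. Short cycles do matter: a cycle component is singular with probability $1/|\Gamma|$ for a suitable $A_0$. We prove the theorem in a more general form (Theorem~\ref{blocks}), in which a constraint may consist of several equations.

It follows that the threshold $c_k^*$ is determined by local structure alone. Call a sequence of patterns with $n\to\infty$ and $m/n\to c$ \emph{locally Poisson} with parameters $(k,c)$ if, for each fixed radius, the ball around a uniformly chosen vertex has the same limiting distribution as in random $k$-XORSAT of density $c$. A \emph{stopping set} is a nonempty set $S$ of rows such that no column has exactly one neighbor in $S$.

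\begin{theorem}\label{threshold}
Fix $k\ge3$ and a prime power $q\ge3$. Let $A$ be a $\Gamma$-twist of a matrix over $\F_q$, whose pattern runs through any locally Poisson sequence with parameters $(k,c)$. Let $b$ be uniform and independent of $A$.
\begin{enumerate}
\item If $c<c_k^*$, then asymptotically almost surely (a.a.s.) some assignment satisfies all but $o(n)$ equations of $Ax=b$. If in addition every stopping set has $\Omega(n)$ rows, then $Ax=b$ is a.a.s.\ satisfiable.
\item If $c>c_k^*$, then a.a.s.\ every assignment violates $\Omega(n)$ equations.
\end{enumerate}
\end{theorem}

Exact satisfiability can also be established without reference to a limiting tree. Write $N(S)$ for the set of columns adjacent to a set $S$ of rows.

\begin{theorem}\label{exact}
Let $A$ be a $\Gamma$-twist of a matrix with $m$ rows, and let $\eta,s>0$. Suppose that $|N(S)|\ge(1+\eta)|S|$ for every set $S$ of rows, and that every stopping set has at least $s$ rows. Then for every $\ell\ge1$,
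\[
\pr(\rank A<m)\le\frac{2}{\eta s}\Bigl(\frac{3m}{\sqrt\ell}+\kappa_\ell\Bigr).
\]
\end{theorem}

For example, take any patterns with row degree $k$, column degree $d$, girth tending to infinity, and no stopping sets of size $o(n)$. If $m/n=d/k<1$, we may take $\eta=k/d-1$, and the system is a.a.s.\ satisfiable. This is the threshold $m/n=1$ of the constrained model of \cite{DM,PS}, now for individual hypergraphs.

Since $\F_2^\times$ is trivial, these theorems say nothing about a fixed matrix over $\F_2$. We obtain two results for XORSAT itself. The first, Corollary~\ref{lifts}, gives the asymptotic rank over $\F_2$ of a random cyclic lift, of any odd order, of any pattern with few short cycles. The second reverses the roles of pattern and coefficients.

Call a random pattern \emph{$(k,\e)$-spread} if it has the following form. The rows are independent, and row $i$ is given by an ordered tuple of $k_i\le k$ distinct columns, with $k_i$ deterministic. Conditionally on the rest of its tuple, each member of a tuple equals any given column with probability at most $\e$. The rows may have different distributions.

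\begin{theorem}\label{spread}
Let $H$ be a $(k,\e)$-spread pattern, let $q\ge2$ be a prime power, and let $\e\le\delta\le1$. With probability at least
\[
1-2\bigl(e^4(k+1)q^k\bigr)^m(\e/\delta)^{\delta(m+n)},
\]
every matrix $A$ over $\F_q$ with pattern $H$ has $\rank A>\nu(H)-3\delta(m+n)$.
\end{theorem}

For random $k$-XORSAT, $\e=1/(n-k+1)$. Taking $\delta=K/\ln n$ gives an error $O(n/\ln n)$, and for large $K$ the failure probability is smaller than any prescribed $e^{-Cn}$. The conclusion therefore survives conditioning on any event of probability $e^{-O(n)}$, such as the event that defines the constrained model.

We do not count solutions or dependent sets of rows. We fix a maximum matching and build the matrix one matched row and column at a time. A new dependency arises only if the new diagonal entry equals a value dictated by the rest of the matrix. When rows are deleted this value may cease to be defined, but it cannot change. On the other hand, its behavior under rescaling of rows and columns forces each term of its Fourier expansion to involve a long path, so deleting a few rows destroys almost all information about it. Both statements can hold only if a nonzero value is rarely dictated.

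\subsection*{Other related work}
For random patterns, exact full rank is studied in \cite{CGHLMR}, the limiting law of the rank above the threshold in \cite{CR}, and equations over finite rings in \cite{GM}. Over the reals, spectral methods connect the rank with the local limit even for deterministic graphs; see L\"uck \cite{Luck} and Bordenave, Lelarge and Salez \cite{BLS1}. Those methods are not available in positive characteristic; see \cite[Section 2.2]{LuckSurvey}.

Several ideas in our proofs come from elsewhere. Averaging over a small monotone perturbation to remove correlations is the principle behind the pinning lemmas of \cite{Montanari,ACGM,CEGHR}. There the variables to be decorrelated are chosen at random, while in Theorem~\ref{main} they are prescribed neighbors in a fixed graph. The link between Fourier support and sensitivity to noise is that of Benjamini, Kalai and Schramm \cite{BKS}. Chatterjee \cite{Chatterjee} used sign symmetry to force a path into each term of an orthogonal expansion, in proving disorder chaos for the Edwards--Anderson spin glass. Excluding small dependencies in order to pass from nullity $o(n)$ to an exact statement is also a known device; see for example \cite{LP}.

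\subsection*{Outline}
Section~\ref{background} contains two elementary facts about rank. Section~\ref{spaces} introduces the general model and reduces it to a square matrix. Section~\ref{counting} proves Theorem~\ref{main} from a correlation bound, which is established in Section~\ref{fourier}. Sections~\ref{precise} and~\ref{poisson} prove Theorems~\ref{exact} and~\ref{threshold}. Section~\ref{binary} treats lifts and proves Theorem~\ref{spread}.

\section{Proof background}\label{background}

For a matrix $B$, let $\nul B$ denote its number of rows minus its rank. Adding a row raises $\nul B$ by at most 1, and adding a column does not raise it.

\begin{remark}\label{sat}
Fix an $m\times n$ matrix $A$ over $\F_q$, and let $b$ be uniform. Then $Ax=b$ is satisfiable with probability $q^{-\nul A}$, and all but $\nul A$ of its equations can always be satisfied. If $q$ is fixed and $\nul A=\Omega(m)$, then a.a.s.\ every assignment violates $\Omega(m)$ equations.
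\end{remark}

\begin{proof}
The image of $A$ has $q^{m-\nul A}$ elements, and the equations of a row basis can always be satisfied. The probability that $b$ is within Hamming distance $j$ of the image is at most $q^{-\nul A}\binom mj q^{j}$. Under the last hypothesis this tends to 0 when $j/m$ is a small enough constant.
\end{proof}

The next lemma is used for both Theorem~\ref{main} and Theorem~\ref{spread}.

\begin{lemma}\label{pivot}
Let
\[
B'=\begin{pmatrix}B&w\\ u&a\end{pmatrix}
\]
be obtained from $B$ by adding one row and one column, and let $L$ be the row space of $(B\ \,w)$. If $\nul B'>\nul B$, then
\[
\{\sigma\in\F:(u,\sigma)\in L\}=\{a\}.
\]
\end{lemma}

\begin{proof}
The hypothesis means that $\rank B'=\rank B$, so both equal $\dim L$. From $\rank B'=\dim L$ we get $(u,a)\in L$. From $\dim L=\rank B$ we get that dropping the last coordinate is injective on $L$.
\end{proof}

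\section{Probability spaces}\label{spaces}

In this section and the next two, the rows of $A_0$ are partitioned into \emph{blocks}, each regarded as one constraint. The pattern $H$ joins a block $z$ to a column $j$ if $z$ has a nonzero entry in column $j$. A $\Gamma$-twist assigns an independent uniform $\xi_{zj}\in\Gamma$ to each edge of $H$, and multiplies all entries of block $z$ in column $j$ by $\xi_{zj}$. Let $\kappa_\ell$ be the number of rows whose block lies on a cycle of length at most $2\ell$. Let
\begin{equation}\label{nudef}
\nu=\max\sum_z|P_z|,
\end{equation}
the maximum being over pairwise disjoint sets $P_z$ of columns such that the columns in $P_z$, restricted to block $z$, are linearly independent. Twisting does not affect $\nu$. When each block is a single row, all these definitions reduce to those of the introduction.

\begin{theorem}\label{blocks}
With these definitions, both conclusions of Theorem~\ref{main} hold for every partition of the rows into blocks.
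\end{theorem}

The inequality $\rank A\le\nu$ follows from Laplace expansion along the blocks: a nonzero term in the expansion of a nonzero minor provides sets $P_z$ as in \eqref{nudef}. For the other direction we pass to a square matrix.

Fix sets $P_z$ attaining \eqref{nudef}. In each block $z$ of $A_0$, take $|P_z|$ linear combinations of the rows that form an identity matrix on the columns $P_z$. Take the same combinations of the rows of $A$, and keep only the columns in $\bigcup_zP_z$. Number these columns $1,\dots,\nu$, and number the new rows correspondingly. We obtain a $\nu\times\nu$ matrix $M$. Write $z(i)$ for the block of row $i$. Then
\begin{equation}\label{normal}
M_{ii}\ne0,\qquad M_{ji}=0\ \text{ if $j\ne i$ and $z(j)=z(i)$},
\end{equation}
and
\begin{equation}\label{reduction}
\nu-\rank A\le\nul M .
\end{equation}
Row operations inside a block commute with the twist. So $M_{ij}$ is a fixed constant times $\xi_{z(i)j}$ when $(z(i),j)$ is an edge of $H$, and is zero otherwise.

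We also give the blocks independent exponential lifetimes of mean 1, independent of the twist. Let $S_t$ be the set of blocks alive at time $t\ge0$. A row is alive if its block is.

\section{Counting resonant rows, and the main result}\label{counting}

For a row $i$ and a set $S$ of blocks, let $L_i(S)\subseteq\F^i$ be the span of those rows $j<i$ of $M$ that have $z(j)\in S\cup\{z(i)\}$, each restricted to the first $i$ columns. Put $u_i=(M_{i1},\dots,M_{i,i-1})$ and
\[
\Sigma_i(S)=\{\sigma\in\F:(u_i,\sigma)\in L_i(S)\}.
\]
Clearly,
\begin{equation}\label{monotone}
T\subseteq S\quad\text{implies}\quad\Sigma_i(T)\subseteq\Sigma_i(S).
\end{equation}

\begin{definition}
Row $i$ is \emph{resonant} at time $t$ if $\Sigma_i(S_t)$ has exactly one element, and that element is nonzero.
\end{definition}

\begin{lemma}\label{count}
For every $t$, $\nul M$ is at most the number of rows dead at time $t$ plus the number of rows resonant at time $t$.
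\end{lemma}

\begin{proof}
Let $M^{(i)}$ consist of the live rows among the first $i$, restricted to the first $i$ columns. If row $i$ is dead, then $M^{(i)}$ is $M^{(i-1)}$ with one more column, and the nullity does not rise. If row $i$ is alive, the nullity rises by at most 1. If it does rise, Lemma~\ref{pivot} gives $\Sigma_i(S_t)=\{M_{ii}\}$, so row $i$ is resonant. Thus $\nul M^{(\nu)}$ is at most the number of resonant rows. Restoring each dead row adds at most 1.
\end{proof}

Let $p_i(t)$ be the probability that row $i$ is resonant at time $t$. The following lemma is proved in Section~\ref{fourier}.

\begin{lemma}\label{corr}
Suppose that $z(i)$ lies on no cycle of length at most $2\ell$. Then for all $s,t\ge0$,
\[
\pr(\text{row $i$ is resonant at both $s$ and $t$})\le e^{-\ell|t-s|/2}\sqrt{p_i(s)\,p_i(t)} .
\]
\end{lemma}

\begin{corollary}\label{brief}
Under the same hypothesis, $\int_0^\tau p_i(t)\,dt\le4/\ell$ for every $\tau>0$.
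\end{corollary}

\begin{proof}
Let $\Lambda$ be the amount of time in $[0,\tau]$ during which row $i$ is resonant, so that the integral equals $\ex\Lambda$. By Lemma~\ref{corr},
\[
(\ex\Lambda)^2\le\ex[\Lambda^2]
\le\int_0^\tau\!\!\int_0^\tau e^{-\ell|t-s|/2}\,\frac{p_i(s)+p_i(t)}2\,ds\,dt
\le\frac4\ell\,\ex\Lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{blocks}]
The expected number of rows dead at time $t$ is at most $\nu t$. Take expectations in Lemma~\ref{count} and average over $t\in[0,\tau]$. Corollary~\ref{brief} applies to all but at most $\kappa_\ell$ rows of $M$, so
\[
\ex\nul M\le\frac{\nu\tau}2+\frac{4\nu}{\ell\tau}+\kappa_\ell .
\]
With $\tau=\sqrt{8/\ell}$, the first two terms sum to $\nu\sqrt{8/\ell}\le3\nu/\sqrt\ell$. By \eqref{reduction}, this proves the bound on the expectation.

The $\nu$ columns of $M$ are independent, and changing one of them changes $\nul M$ by at most 1. The bounded differences inequality \cite{McDiarmid} gives $\pr(\nul M>\ex\nul M+x)\le\exp(-2x^2/\nu)$, and \eqref{reduction} again completes the proof.
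\end{proof}

\section{Fourier analysis of resonance to prove Lemma~\ref{corr}}\label{fourier}

Fix a row $i$ as in Lemma~\ref{corr}. Being a finite subgroup of $\F^\times$, the group $\Gamma$ is cyclic, of some order $r\ge2$. Let $\chi$ be an isomorphism from $\Gamma$ onto the complex $r$th roots of unity. By choosing coset representatives, extend $\chi$ to a map from $\F^\times$ to the unit circle such that
\[
\chi(g\sigma)=\chi(g)\chi(\sigma)\qquad(g\in\Gamma,\ \sigma\in\F^\times).
\]
For a set $S$ of blocks, define
\[
f_S=\begin{cases}\chi(\sigma)&\text{if $\Sigma_i(S)=\{\sigma\}$ with $\sigma\ne0$},\\ 0&\text{otherwise.}\end{cases}
\]

Let $E$ be the set of edges of $H$ other than the edge joining block $z(i)$ to column $i$. By \eqref{normal},,$f_S$ is a function of $(\xi_e)_{e\in E}$ only. Expand it in the orthonormal basis of characters of $\Gamma^E$:
\[
f_S=\sum_{\alpha\in(\Z/r\Z)^E}\hat f_S(\alpha)\prod_{e\in E}\chi(\xi_e)^{\alpha_e}.
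\]
Let $D(\alpha)$ be the set of blocks, other than $z(i)$, that meet an edge $e$ with $\alpha_e\ne0$.

\begin{claim}\label{path}
If $\hat f_S(\alpha)\ne0$, then $D(\alpha)\subseteq S$ and $|D(\alpha)|\ge\ell$.
\end{claim}

\begin{proof}
The inclusion holds because $f_S$ does not depend on edges at blocks outside $S\cup\{z(i)\}$.

Fix a vertex $y$ of $H$ and an element $g\in\Gamma$, and multiply $\xi_e$ by $g$ for every $e\in E$ incident with $y$. There are four cases.
\begin{itemize}
\item If $y$ is a block other than $z(i)$, then some rows other than row $i$ are multiplied by $g$. Neither $L_i(S)$ nor $u_i$ changes.
\item If $y$ is a column other than $i$, then $L_i(S)$ and $u_i$ are either unaffected or rescaled in the same coordinate. So $\Sigma_i(S)$ does not change.
\item If $y=z(i)$, then $u_i$ is multiplied by $g$. By \eqref{normal}, each other row of this block is multiplied by $g$ as a whole, so $L_i(S)$ does not change. Thus $\Sigma_i(S)$ is multiplied by $g$.
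\item If $y$ is column $i$, then $u_i$ does not change and, again using \eqref{normal}, the last coordinate of $L_i(S)$ is multiplied by $g$. Thus $\Sigma_i(S)$ is multiplied by $g$.
\end{itemize}
So $f_S$ is multiplied by $\chi(g)^{d_y}$, where $d_y=1$ for block $z(i)$ and for column $i$, and $d_y=0$ for all other vertices. Comparing Fourier coefficients, $\hat f_S(\alpha)\ne0$ implies
\begin{equation}\label{flow}
\sum_{e\in E:\ e\ni y}\alpha_e\equiv d_y\pmod r\qquad\text{for every vertex $y$}.
\end{equation}

Consider the component of $z(i)$ in the graph formed by the edges with $\alpha_e\ne0$. The left hand side of \eqref{flow} has the same sum over the blocks of this component as over its columns. The sum over the blocks is $1\not\equiv0\pmod r$, so the component contains column $i$.

Hence there is a path from $z(i)$ to column $i$, consisting of edges of $E$ with $\alpha_e\ne0$. With the omitted edge it forms a cycle through $z(i)$, whose length is at least $2\ell+2$ by hypothesis. This cycle contains at least $\ell$ blocks besides $z(i)$.
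\end{proof}

\begin{proof}[Proof of Lemma~\ref{corr}]
Assume $s\le t$, and write $S=S_s$ and $T=S_t$. If row $i$ is resonant at both times, then $\Sigma_i(S)=\Sigma_i(T)$ by \eqref{monotone}. So $f_S\overline{f_T}$ is the indicator of the event in the lemma.

Let $h$ be the conditional expectation of $f_S$ given $S$, $T$, and the variables $\xi_e$ at the blocks of $T\cup\{z(i)\}$. These data determine $f_T$, so
\begin{equation}\label{CS}
\ex\bigl[f_S\overline{f_T}\bigr]=\ex\bigl[h\overline{f_T}\bigr]\le\sqrt{\ex|h|^2}\,\sqrt{p_i(t)} .
\end{equation}
The function $h$ consists of those terms in the expansion of $f_S$ that have $D(\alpha)\subseteq T$. Given $S$, its blocks belong to $T$ independently with probability $e^{-(t-s)}$. By Parseval's identity and Claim~\ref{path},
\[
\ex|h|^2=\ex\sum_\alpha|\hat f_S(\alpha)|^2e^{-(t-s)|D(\alpha)|}
\le e^{-\ell(t-s)}\,\ex|f_S|^2=e^{-\ell(t-s)}p_i(s).
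\]
Substituting this into \eqref{CS} proves the lemma.
\end{proof}

\section{More precise behavior: full rank}\label{precise}

From now on every block is a single row. Call a column $v$ of $A$ \emph{frozen} if deleting it lowers the rank. Equivalently, $v$ belongs to every column basis, or the $v$th unit vector lies in the row space. Let $\Phi$ be the number of frozen columns.

Let $R$ be the union of the supports of all vectors $y$ with $y^{\mathsf T}A=0$. Over $\F_2$ this would be the union of the critical sets of \cite{PS}. The matrix has full row rank if and only if $R$ is empty, and otherwise $R$ is a stopping set.

\begin{lemma}\label{frozen}
For any $\Gamma$-twist, $\ex|N(R)|\le2\,\ex\Phi$.
\end{lemma}

\begin{proof}
Fix a column $v$, and let $K_v$ be the left kernel of $A$ with column $v$ deleted. Let $\mathcal E_v$ be the event that some $y\in K_v$ is nonzero on a row adjacent to $v$. If $v\in N(R)$, then $\mathcal E_v$ occurs.

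Condition on all columns but $v$, suppose that $\mathcal E_v$ holds, and fix such a vector $y$. The sum $\sum_iy_iA_{iv}$ has independent terms, at least one of which is uniform on a set of size $|\Gamma|$. It is therefore nonzero with probability at least $1/2$, and in that case $v$ is frozen. So $\pr(v\in N(R))\le\pr(\mathcal E_v)\le2\,\pr(v\text{ is frozen})$. Sum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
By the hypothesis on $N(S)$ and the max-flow min-cut theorem, $H$ has a fractional matching with weight 1 at each row and weight at most $1/(1+\eta)$ at each column. The bipartite matching polytope is integral. Hence there is a random matching, which we take independent of $A$, that covers all rows and misses each given column with probability at least $\eta/(1+\eta)$.

Let $A'$ be the $m\times m$ submatrix on the matched columns. Each frozen column outside $A'$ lowers the rank by 1, so there are at most $\nul A'$ such columns. Theorem~\ref{main}, applied to $A'$ conditionally on the matching, gives
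\[
\frac\eta{1+\eta}\,\ex\Phi\le\ex\nul A'\le\frac{3m}{\sqrt\ell}+\kappa_\ell .
\]
If $R$ is nonempty, then $|N(R)|\ge(1+\eta)s$. By Lemma~\ref{frozen}, $(1+\eta)s\,\pr(R\ne\emptyset)\le2\,\ex\Phi$, and the theorem follows.
\end{proof}

\section{Satisfiability threshold for locally Poisson patterns}\label{poisson}

The local limit of random $k$-XORSAT of density $c$ is a Galton--Watson tree $\mathcal T(k,c)$, in which each row has degree $k$ and each column has a Poisson number of children with mean $kc$. We use two published facts.

First, if finite graphs $G_n$ converge locally in distribution to a random locally finite rooted graph, then $\nu(G_n)/|V(G_n)|$ converges to a number that depends only on the law of the limit (Bordenave, Lelarge and Salez \cite{BLS2}). By passing to subsequences, the same holds in probability for random graphs that converge locally in probability.

Second, random $k$-XORSAT is a.a.s.\ satisfiable for $c<c_k^*$, while for $c>c_k^*$ its 2-core a.a.s.\ has $\Omega(n)$ more rows than columns \cite[Section 7]{PS}. In the first case, Remark~\ref{sat} and \eqref{trivial} show that $\nu=m$ a.a.s. In the second case, $m-\nu=\Omega(n)$ a.a.s.

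Together these facts show that every locally Poisson sequence has
\begin{equation}\label{matching}
m-\nu=o(n)\quad\text{if $c<c_k^*$},\qquad m-\nu=\Omega(n)\quad\text{if $c>c_k^*$}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{threshold}]
Part (2) follows from \eqref{matching}, \eqref{trivial} and Remark~\ref{sat}. Suppose then that $c<c_k^*$. Since the limit is a tree, $\kappa_\ell=o(n)$ for every fixed $\ell$. Theorem~\ref{main} and \eqref{matching} give
\begin{equation}\label{small}
\ex\nul A=o(n),
\end{equation}
and Remark~\ref{sat} proves the first assertion of part (1).

For the second assertion, fix $\delta>0$ with $c+\delta<c_k^*$. Form $A^+$ by adding $\lceil\delta n\rceil$ independent rows to $A$. Each has $k$ distinct uniformly chosen columns, with independent uniform coefficients from $\Gamma$.

In an exploration of bounded depth, each column meets an asymptotically Poisson number of new rows, with mean $k\delta$. The other columns of these rows are uniform, so their neighborhoods in the old pattern are asymptotically disjoint and independent, with the law of $\mathcal T(k,c)$. The same is true of two explorations from independent roots. Thus the pattern of $A^+$ converges locally in probability to $\mathcal T(k,c+\delta)$, and \eqref{small} holds for $A^+$.

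A new row all of whose columns are frozen in $A$ lies in the row space of $A$. Therefore
\[
\delta n\;\ex\Bigl[\tbinom\Phi k\Big/\tbinom nk\Bigr]\le\ex\nul A^+=o(n).
\]
It follows that $\ex\Phi=o(n)$, and so $\ex|N(R)|=o(n)$ by Lemma~\ref{frozen}.

Suppose that every stopping set has at least $\gamma n$ rows. By local convergence there is a constant $d$ such that, for large $n$, at most $\gamma n/2$ rows are adjacent to a column of degree more than $d$ or have no neighbor. If $R$ is nonempty, then $|R|\ge\gamma n$ and hence $|N(R)|\ge\gamma n/(2d)$. By Markov's inequality, $R$ is a.a.s.\ empty. Then $A$ has full row rank and the system is satisfiable.
\end{proof}

\section{Lifts and random patterns}\label{binary}

We first deduce a result over $\F_2$ from Theorem~\ref{main}. A \emph{random cyclic $h$-lift} of a 0--1 matrix $A_0$ replaces each 1 by an independent uniform $h\times h$ circulant permutation matrix, and each 0 by a zero block. A lift of a $k$-XORSAT matrix is again a $k$-XORSAT matrix.

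\begin{corollary}\label{lifts}
Let $h\ge3$ be odd and let $\tilde A$ be a random cyclic $h$-lift of $A_0$. With ranks taken over $\F_2$, and with $\nu$ and $\kappa_\ell$ referring to $A_0$,
\[
0\le\rank A_0+(h-1)\nu-\ex\rank\tilde A\le(h-1)\Bigl(\frac{3\nu}{\sqrt\ell}+\kappa_\ell\Bigr).
\]
\end{corollary}

\begin{proof}
Extend $\F_2$ by a primitive $h$th root of unity $\zeta$, which does not change ranks. Diagonalizing the circulants turns $\tilde A$ into a direct sum $A_0\oplus A_1\oplus\dots\oplus A_{h-1}$. For $1\le j<h$, the matrix $A_j$ is a twist of $A_0$ by the nontrivial group generated by $\zeta^j$. Apply Theorem~\ref{main} to each of these.
\end{proof}

The proof of Theorem~\ref{spread} uses Lemma~\ref{pivot} again, but here the randomness lies in the position of the diagonal entry. The matching now depends on that randomness. We deal with this by proving a bound strong enough to be summed over all choices of matched positions and of coefficients.

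\begin{proof}[Proof of Theorem~\ref{spread}]
A \emph{plan} specifies a nonzero coefficient for every position in every tuple, a set of rows, and one designated position in each of these rows. There are at most $((k+1)q^k)^m$ plans.

Fix a plan. Number its chosen rows $1,\dots,\mu$ and ignore the others. Let $v_j$ be the column in the designated position of row $j$, and let $\rho_j$ be row $j$ with that entry replaced by 0. Independently of $H$, choose $t$ uniformly from $[0,\delta]$, and let $Z$ contain each column independently with probability $t$. Put
\[
C_j=Z\cup\{v_1,\dots,v_{j-1}\}.
\]
Say that $j$ is \emph{spanned on} a set $C$ of columns if, after restriction to $C$, the vector $\rho_j$ lies in the span of rows $1,\dots,j-1$. Let $V_j$ be the set of columns $v$ such that $j$ is spanned on $C_j$ but not on $C_j\cup\{v\}$. Define
\[
X=|\{j:v_j\in V_j\}|,\qquad Y=\sum_{j=1}^\mu|V_j| .
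\]

\smallskip\noindent\textbf{The rank is controlled by $X$.}
Suppose that $v_1,\dots,v_\mu$ are distinct. Start with the columns $Z$ and no rows. At step $j$ add row $j$, and also column $v_j$ if it is not in $Z$. At most $|Z|$ steps have $v_j\in Z$. If the nullity rises at any other step, then the set in Lemma~\ref{pivot} is nonempty and does not contain 0, which says exactly that $v_j\in V_j$. Hence the matrix $A$ with the plan's coefficients satisfies
\begin{equation}\label{rankX}
\rank A\ge\mu-X-|Z| .
\end{equation}

\smallskip\noindent\textbf{The sets $V_j$ are small on average.}
Fix $H$. The event that $j$ is spanned on $C_j$ is decreasing in $Z$; let $\varphi(t)$ be its probability given $t$. Every column in $V_j$ is pivotal for this event, so Russo's formula gives $\ex[\,|V_j|\mid t\,]\le-\varphi'(t)$. Averaging over $t$ yields $\ex|V_j|\le1/\delta$. Also $\ex|Z|=\delta n/2$. By Markov's inequality, for every $H$,
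\begin{equation}\label{goodZ}
\pr\bigl(Y\le4m/\delta\ \text{ and }\ |Z|\le2\delta n\bigm| H\bigr)\ge\tfrac12 .
\end{equation}

\smallskip\noindent\textbf{Small sets are rarely hit.}
Now fix $Z$ and expose the rows in order, with $v_j$ exposed last within row $j$. The set $V_j$ is known before $v_j$ is exposed, and the conditional probability that $v_j\in V_j$ is at most $\e|V_j|$. So the conditional expectation of $(\delta/\e)^{\mathbf 1(v_j\in V_j)}$ is at most $1+\delta|V_j|\le e^{\delta|V_j|}$. By induction, $\ex[(\delta/\e)^Xe^{-\delta Y}]\le1$. Consequently
\begin{equation}\label{tail}
\pr\bigl(X\ge\delta(m+n)\ \text{ and }\ Y\le4m/\delta\bigr)\le e^{4m}(\e/\delta)^{\delta(m+n)} .
\end{equation}

\smallskip
Call $H$ \emph{bad} if some matrix with pattern $H$ has rank at most $\nu(H)-3\delta(m+n)$. For a bad $H$, this matrix and a maximum matching determine a plan with $\mu=\nu(H)$ and distinct columns $v_j$. By \eqref{rankX} and \eqref{goodZ}, the event in \eqref{tail} then holds for that plan with conditional probability at least $1/2$. So the probability that $H$ is bad is at most twice the sum of the bounds \eqref{tail} over all plans, as claimed.
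\end{proof}

\end{document}
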